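# Multiparameter Asymptotic Expansions of Sublevel Set and Oscillatory Integrals, and Exact Rates of Decay

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $A\subset\mathbf R^n$ be a bounded subanalytic set, for instance a small cube cut by finitely many real-analytic inequalities. Let $f_1,\dots,f_l$ be real-analytic near $cl(A)$ and let $\phi$ be smooth. We are interested in the integrals

$$J(t)=\int_{\{x\in A:\ 0<f_1(x)<t_1,\ \dots,\ 0<f_l(x)<t_l\}}\phi(x)\,dx\tag{1.1}$$

$$I(\lambda)=\int_A e^{i(\lambda_1f_1(x)+\dots+\lambda_lf_l(x))}\phi(x)\,dx\tag{1.2}$$

For $l=1$ both have classical expansions in powers and logarithms (see [AGV]). The main theorem of Greenblatt's paper [G] expands (1.1) on the diagonal $t_1=\dots=t_l$, for $\phi$ of small support. The logarithms there have degree at most $n-1$, the orders of the coefficient distributions grow linearly, and the expansion can be differentiated. The case of independent $t_1,\dots,t_l$ is raised in [G] and left open.

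Theorem 1.1 below settles that case and retains all three features. Theorem 1.2 does the same for (1.2), and for every subanalytic phase with nonnegative imaginary part. Theorem 1.3 then gives the exact asymptotics of every $L^p$ norm of such an integral over the shells $R<|\lambda|<2R$.

Fiber integrals in several variables have been studied under hypotheses on the map or its discriminant in [Lo], [BaMa], [Li] and [Me]. For *subanalytic* amplitudes no such hypotheses are needed: $J$ is then a polynomial in subanalytic functions and their logarithms [LR2], [CLR], [CM1]. The $L^p$ classes and suprema of such functions are treated in [CM2] and [BSV].

The work closest to ours is [CCMRS] and [CCS], where oscillatory factors are added. These papers construct algebras stable under integration, and give expansions in one distinguished variable with the others as parameters. They do not admit general smooth amplitudes. Also, an expansion in one variable does not describe the joint limit in which the frequency grows while the parameters approach a caustic. That limit is understood for special singularities [Du]. Sharp uniform bounds are known for $n=2$ [K], [IM], while for $n\ge3$ the decay rate can worsen under perturbation [V].

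Throughout, "subanalytic" means globally subanalytic. We use cell decomposition and curve selection freely [BiMi], [vdDM]. Amplitudes $\phi$ have bounded derivatives of all orders, and $\|\phi\|_k$ is the $C^k$ norm. We write $\mathbf N=\{0,1,2,\dots\}$ and $(\ln y)^\kappa=\prod_k(\ln y_k)^{\kappa_k}$.

**Definition:** A *unit* is a real-analytic function with no zeros on a neighborhood of $[0,1]^d$. A function on $(0,1)^d$ is *normal* if it is zero or has the form $y^aU$ or $y^{-a}U$, with $a\in\mathbf N^d$ and $U$ a unit. A *chart* is an injective map $\sigma:(0,1)^d\to\mathbf R^l$, $0\le d\le l$, with normal components. When $d=l$ we also require its Jacobian to be $y^aU$ with $a\in\mathbf Z^l$.

**Definition:** A function $G=G[\phi]\in C^\infty(Q)$ on a compact box $Q$ is *tame* if it depends linearly on $\phi$ and, for some $M$ and all $k$,

$$\|G[\phi]\|_{C^k(Q)}\le C_k\|\phi\|_{M(k+1)}$$

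**Theorem 1.1:** The cube $(0,1)^l$ is the union of the images of finitely many charts, independent of $\phi$, in each of which

$$J(\sigma(y))=\sum_{|\kappa|\le n-1}G_\kappa(y)(\ln y)^\kappa\tag{1.3}$$

with each $G_\kappa$ tame on the closed cube $[0,1]^d$. In particular, there is an $M$ such that for every $N$

$$J(\sigma(y))=\sum_{|\alpha|<N}\ \sum_{|\kappa|\le n-1}b_{\alpha,\kappa}(\phi)\,y^\alpha(\ln y)^\kappa+E_N(y)\tag{1.4}$$

where $|b_{\alpha,\kappa}(\phi)|\le C_\alpha\|\phi\|_{M(|\alpha|+1)}$ and, for every multiindex $\mu$,

$$|(y\partial_y)^\mu E_N(y)|\le C_{N,\mu}\|\phi\|_{M(N+|\mu|+1)}\,|y|^N(1+|\ln y|)^{n-1}$$

If $\sigma(0)=0$, each $b_{\alpha,\kappa}$ is supported on $Z=\{x\in cl(A):f_1(x)=\dots=f_l(x)=0\}$.

Since the Jacobian is a monomial times a unit, (1.4) can also be differentiated in $t$ when $d=l$.

We turn to the general setting. Let $E\subset\mathbf R^l$ and $X\subset E\times B$ be subanalytic, where $B\subset\mathbf R^n$ is a compact cube. Let $F:X\to\mathbf C$ be subanalytic with $\operatorname{Im}F\ge0$, and let $c(s)$ be a bounded subanalytic vector function. With $X_s=\{x:(s,x)\in X\}$, put

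$$I(s)=\int_{X_s}e^{iF(s,x)}\phi(c(s),x)\,dx\tag{1.5}$$

We say $F$ is of *analytic type* if it is a finite sum $\sum_j\lambda_j(s)f_j(c(s),x)$, where the $\lambda_j$ are complex-valued subanalytic functions and the $f_j$ are real-analytic near the closure of $\{(c(s),x):(s,x)\in X\}$. This covers (1.1), (1.2), Laplace integrals in several parameters, and analytic deformations of a phase.

**Theorem 1.2:** The set $E$ is the union of the images of finitely many charts, in each of which

$$I(\sigma(y))=\sum_{j\in\mathcal J}e^{i\psi_j(y)}\sum_{|\kappa|\le n}G_{j,\kappa}(y)(\ln y)^\kappa\tag{1.6}$$

Here $\mathcal J$ is finite, the $\psi_j$ are normal, and the $G_{j,\kappa}$ are tame on $[0,1]^d$. The charts and the $\psi_j$ do not depend on $\phi$, and the following hold.

(1) For $j\ne j'$, $\psi_j-\psi_{j'}$ is $y^{-m_{jj'}}$ times a unit, with $m_{jj'}\in\mathbf N^d\setminus\{0\}$. The $m_{jj'}$ are totally ordered under coordinatewise comparison.

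(2) If $\operatorname{Re}F=0$, the only phase is $\psi=0$.

(3) If $F$ is of analytic type, only $|\kappa|\le n-1$ occurs.

**Proof that Theorem 1.2 implies Theorem 1.1:** Taking $F=0$ gives (1.3), and Taylor's formula gives (1.4) with its estimates. If $\phi$ vanishes near $Z$, then $J(t)=0$ for small $|t|$. When $\sigma(0)=0$, uniqueness of the expansion then forces $b_{\alpha,\kappa}(\phi)=0$. ∎

**Comment:** With one parameter, a chart at $0$ or $\infty$ has the form $s=y^{\pm N}U(y)$, and one recovers the expansions of [G]. For an illustration with two parameters, take the phase $\lambda(x^3/3-zx)$ with $\lambda>1$ and $0<z<1$. The region $\lambda z^{3/2}>1$ is the image of $(\lambda,z)=(y_1^{-3}y_2^{-2},y_1^2)$, where the critical values are $\pm\frac23y_2^{-2}$. The Airy transition region $\lambda z^{3/2}<1$ is the image of $(\lambda,z)=(y_1^{-3},y_1^2y_2)$.

Both bounds on $|\kappa|$ are sharp. Take $f=x_1\cdots x_n$ and $\phi=1$ on $(0,1)^n$. Then $J(t)=t\sum_{k<n}|\ln t|^k/k!$, while

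$$\int_{\{f>s\}}e^{is/f}dx=1+\frac{is|\ln s|^n}{n!}+O(s|\ln s|^{n-1})\qquad(s\to0)$$

The terms of (1.6) can cancel, and the $G_{j,\kappa}$ can vanish to infinite order. Nevertheless the size of $I$ can be determined exactly. Set $I=0$ off $E$.

**Theorem 1.3:** Fix $\phi$, and let $N_p(R)$ be the $L^p$ norm of $I$ on $\{R<|s|<2R\}$. One possibility is that $N_p(R)=O(R^{-N})$ for all $N$ and all $0<p\le\infty$. Otherwise there are finitely many pairs of rational numbers $(\mu_h,\rho_h)$, with $\mu_h\ge0$, such that for every $0<p\le\infty$, as $R\to\infty$,

$$N_p(R)=(C_p+o(1))\,R^{-\beta(p)}(\ln R)^{k_p+k_p'/p},\qquad \beta(p)=\min_h\Big(\mu_h-\frac{\rho_h}{p}\Big)\tag{1.7}$$

Here $C_p>0$, and $k_p,k_p'$ are integers with $0\le k_p\le n$ and $0\le k'_p\le l-1$. If $F$ is of analytic type, then $k_p\le n-1$. The $\mu_h$ and $\rho_h$ have a common denominator independent of $\phi$.

For part (b) of the next theorem, let $f(z,x)$ be real-analytic near the origin, and put $I^*(\lambda)=\sup_z|\int e^{i\lambda f(z,x)}\phi(z,x)\,dx|$. Let $\beta_u$ be the supremum of the $\beta$ for which there is a neighborhood $W$ of the origin with $I^*(\lambda)=O(|\lambda|^{-\beta})$ for all $\phi\in C_c^\infty(W)$. Up to sign, this is the uniform oscillation index of the family.

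**Theorem 1.4:** (a) For each integral (1.5) there is a $p_0\in\mathbf Q\cup\{\infty\}$ such that, for $0<p<\infty$, one has $I\in L^p(\mathbf R^l)$ if and only if $p>p_0$.

(b) If $\beta_u$ is finite, it is rational. There is then an integer $0\le k\le n-1$ such that $I^*(\lambda)=O(|\lambda|^{-\beta_u}(\ln|\lambda|)^k)$ for all $\phi$ supported sufficiently near the origin. There is no neighborhood on which $O$ can be replaced by $o$ for all $\phi$.

**Proof:** The function $I$ is bounded, so we may test its integrability by summing over dyadic shells. In the rapidly decreasing case $p_0=0$. Otherwise, since the exponent of $\ln R$ in (1.7) is nonnegative, the sum converges exactly when $p\mu_h>\rho_h$ for all $h$. This gives (a).

For (b), use $s=(\lambda,z)$ and $p=\infty$. The pairs $(\beta(\infty),-k_\infty)$ lie in $\frac1N\mathbf N\times\{1-n,\dots,0\}$, with $N$ independent of $\phi$. Their lexicographic minimum over $\phi\in C_c^\infty(W)$ is nondecreasing as $W$ shrinks, and its first entry is at most $\beta_u$. So it stabilizes, and its final value is $(\beta_u,-k)$. ∎

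For example, the singular integral of Tarry's problem has a rational convergence exponent, and diverges at that exponent, in every dimension and degree. (For its value when $n=1,2$ see [ACK] and [BGZZ].) We do not compute the exponents in (1.7) or optimize $M$. Also, unlike [G], we use Hironaka's theorem.

Section 2 puts known resolution theorems into the form we need. Theorem 1.2 is proved in section 3, and Theorem 1.3 in section 4.

## 2. Two resolution of singularities theorems

A *cylinder* is a subanalytic subset of $\mathbf R^l\times\mathbf R$ whose nonempty fibers are open intervals. We quote three results.

**Hironaka's Theorem [H]:** Let $P\not\equiv0$ be real-analytic near a point of $\mathbf R^d$. There is a proper analytic map $\pi$ from a manifold onto a neighborhood of that point, which is an isomorphism over $\{P\neq0\}$, such that in suitable local coordinates $P\circ\pi$ and the Jacobian of $\pi$ are monomials times nonvanishing analytic functions.

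**Smoothing Theorem ([BiP], Theorem 1.1):** Let $Y\subset\mathbf R^N$ be compact, subanalytic and of dimension $d$. There are a compact analytic $d$-manifold $Y'$, an analytic map $\varphi:Y'\to Y$, and a smooth open subanalytic $W\subset Y$ with $\dim(Y\setminus W)<d$, with the following properties. The set $\varphi^{-1}(Y\setminus W)$ is a normal crossings hypersurface. The preimage of each component of $W$ consists of a finite positive number of sheets, open and closed in $\varphi^{-1}(W)$, each mapped isomorphically onto that component.

**Preparation Theorem ([P], [LR1]; see section 2 of [CM1]):** Given finitely many subanalytic functions of $(s,\tau)$, their common domain can be partitioned into finitely many subanalytic graphs and cylinders as follows. On each cylinder there is a subanalytic $\theta(s)$, whose graph misses the cylinder, such that each function has the form

$$a(s)|\tau-\theta|^r\,U\big(a_1(s)|\tau-\theta|^{r_1},\dots,a_N(s)|\tau-\theta|^{r_N}\big)\tag{2.1}$$

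The exponents are rational, $a$ and the $a_i$ are subanalytic, and the arguments of $U$ are bounded. The function $U$ is analytic and of one strict sign near the closure of their range.

Our first theorem concerns the parameter space. It is a form of rectilinearization.

**Theorem 2.1:** Let $h_1,\dots,h_N$ be subanalytic functions on $E\subset\mathbf R^l$. Then $E$ is the union of the images of finitely many charts $\sigma$ for which every $h_k\circ\sigma$ is normal. Moreover, the charts with $d=l$ carry continuous weights $\omega_\sigma\ge0$ on $[0,1]^l$ such that, for measurable $g\geq0$,

$$\int_Eg\,ds=\sum_\sigma\int_{(0,1)^l}(g\circ\sigma)\,|\det D\sigma|\,\omega_\sigma\,dy\tag{2.2}$$

**Proof:** Include the coordinates $s_1,\dots,s_l$ among the $h_k$, and induct on $d=\dim E$. The case $d=0$ is trivial. We may assume $E$ is a cell on which each $h_k$ is continuous and satisfies one of $h_k=0$, $0<|h_k|\le1$, $|h_k|>1$. Discard those of the first kind, and replace those of the third kind by their reciprocals. This gives a homeomorphism $H$ of $E$ onto a bounded locally closed set.

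Append to $H$ the coordinate $\min(1,\operatorname{dist}(H,\ cl(H(E))\setminus H(E)))$. Now $H(E)$ is exactly the part of its closure $Y$ where the last coordinate is nonzero. Apply the Smoothing Theorem to $Y$.

Near a point of $Y'$, let $P$ be the product of the components of $\varphi$ and a local equation of the hypersurface. When $d=l$, also multiply by the Jacobian of the $l$ components coming from $s_1,\dots,s_l$. Since $\dim(Y\setminus H(E))<d$, no factor vanishes identically. Apply Hironaka's theorem to $P$. Each factor then becomes a monomial times a nonvanishing function.

By compactness, finitely many small coordinate cubes upstairs suffice to cover $Y'$. Each open orthant of such a cube is mapped injectively by $\pi$ into a single sheet, and then injectively by $\varphi$ into $H(E)$. After rescaling the orthant, $\sigma=H^{-1}\circ\varphi\circ\pi$ is a chart in which the $h_k$ are normal. These charts miss a subanalytic subset of dimension less than $d$, to which the induction hypothesis applies.

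For the weights, take a partition of unity on $Y'$, pull it back by the maps $\pi$, and refine it by partitions of unity subordinate to the cubes. Then divide by the number of sheets, which is constant on each orthant. ∎

Our second theorem concerns the variable of integration. Consider a cylinder $w_0(s)<w<w_1(s)$, where $w_0$ is positive or identically $0$, and $w_1$ is finite or identically $\infty$. Put

$$u=w_0/w,\qquad v=w/w_1$$

so that $u,v\in[0,1]$. We call a function *regular* if it equals $\Gamma(c(s),u,v)$, with $\Gamma$ a fixed smooth function and $c$ bounded and subanalytic. We append components to $c$ whenever convenient.

**Theorem 2.2:** Let $X$ be a cylinder on which $x$ is bounded. Let $\tau(s,x)$ be subanalytic and $C^1$ in $x$, with $\partial_x\tau\ne0$. Suppose we are given finitely many bounded subanalytic functions $b$ and positive subanalytic functions $h$ on $X$. Apart from finitely many graphs, $X$ is a finite disjoint union of cylinders on which the following hold.

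(1) There is a fiber coordinate $w\in(w_0(s),w_1(s))$ with $\tau=\theta(s)\pm w^q$, where $\theta$ is subanalytic and $q$ is a positive integer. Either $w_1\le1$ throughout, or $w_0\ge1$ throughout.

(2) Each $b$ is regular. Each $\ln h$ is $\ln a(s)+k\ln w$ plus a regular function, with $a>0$ subanalytic and $k\in\mathbf Z$.

(3) The function $w|\partial x/\partial w|$ is regular. It is $v$ times a regular function if $w_0=0$, and $u$ times a regular function if $w_1=\infty$.

**Proof:** Prepare the $b$'s, the $h$'s and $|\partial x/\partial\tau|$ as functions of $(s,\tau)$. Let $q$ be a common denominator of the exponents, and set $w=|\tau-\theta|^{1/q}$. We subdivide the base whenever cases need to be separated.

Any bounded function $a(s)w^k$ is regular. Indeed, if $k>0$, it vanishes when $w_1=\infty$, and otherwise equals $(aw_1^k)v^k$ with $aw_1^k$ bounded. The case $k<0$ is symmetric, and $k=0$ is trivial. Thus the arguments of $U$ in (2.1) are regular. Near the closure of their range, $\ln|U|$ agrees with a globally smooth function. So each prepared function has the form

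$$a(s)\,w^k\,e^{\Gamma},\qquad\Gamma\text{ real and regular}\tag{2.3}$$

This gives (2).

Next we arrange that $w_1>2w_0$. Where $w_1\le2w_0$, use the coordinate $w'=w^q-w_0^q$, with exponent $1$ and lower endpoint $0$. Then $w=w_0(1+\delta v')^{1/q}$, where $\delta=(w_1/w_0)^q-1$ is bounded and positive. Hence regular functions stay regular, and the form (2.3) is kept.

Now $w|\partial x/\partial w|=qw^q|\partial x/\partial\tau|$ has the form (2.3). Its integral against $dw/w$ is the length of the fiber, which is bounded. Every point of $(w_0,w_1)$ lies in a subinterval whose endpoints have ratio $2$, and there (2.3) varies by a bounded factor. So the function is bounded, and therefore regular. Integrability forces $k>0$ if $w_0=0$, and $k<0$ if $w_1=\infty$. This gives (3).

Finally, cut at $w=1$. The old $u,v$ are the new ones multiplied by bounded subanalytic functions of $s$, so (2) and (3) persist. ∎

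## 3. Proof of Theorem 1.2

We integrate one variable at a time, as in [LR2] and [CM1], and take the phase as the variable of integration, as in [CCMRS]. The new point is to work with smooth functions of subanalytic ones. An oscillatory error which vanishes to infinite order is itself smooth, so it can be returned to the nonoscillatory case. This is why (1.6) needs neither special functions nor a remainder.

**Definition:** $\mathcal A_m(E)$ is the set of finite sums of terms

$$e^{i\psi(s)}\,\ln h_1(s)\cdots\ln h_r(s)\ G(b(s)),\qquad 0\le r\le m\tag{3.1}$$

Here $\psi$ is real, the $h_i$ are positive, and $b$ is a bounded vector function, all subanalytic on $E$ and independent of $\phi$. The function $G$ is tame on a box containing the range of $b$.

The characteristic function of a subanalytic set may be used as a component of $b$. Hence membership in $\mathcal A_m$ can be checked on the pieces of a finite subanalytic partition.

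**Theorem 3.1:** Let $X\subset E\times B$ be subanalytic, where $B$ is a compact interval.

(a) If $g\in\mathcal A_m(X)$, then $\int_{X_s}g\,dx\in\mathcal A_{m+1}(E)$.

(b) If $n=1$ and $F$ is of analytic type, then (1.5) belongs to $\mathcal A_0(E)$.

If all phases in (a) are zero, or if $\operatorname{Re}F=0$ in (b), then all phases in the result are zero.

**Proof that Theorem 3.1 implies Theorem 1.2:** Write $F=F_1+iF_2$. We have $e^{-F_2}=\Gamma(1/(1+F_2))$, where $\Gamma(z)=e^{1-1/z}$ is smooth on $[0,1]$. So the integrand of (1.5) lies in $\mathcal A_0(X)$. Fubini's theorem and (a) give $I\in\mathcal A_n(E)$. If $F$ is of analytic type, we use (b) for the first integration and obtain $I\in\mathcal A_{n-1}(E)$.

Apply Theorem 2.1 to $|s|$, to all the $\psi$, $h_i$ and $b$ which occur, to the differences of the phases, and to the quotients of these differences (set equal to $0$ where undefined). In a chart, $b$ is normal and bounded, hence analytic on the closed cube. Each $\ln h_i$ is a linear form in $\ln y$ plus an analytic function. If two phases have bounded difference, that difference is analytic on the closed cube, and we merge the two terms. This gives (1.6). The remaining differences are unbounded and have normal quotients, which gives property (1). ∎

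Tameness is preserved by sums, differentiation, multiplication by a fixed smooth function, and integration in one variable against a fixed integrable function. It is preserved by division by $z$ when the function vanishes at $z=0$. By Seeley's extension operator [Se], a tame function extends tamely to any larger box, so it can be composed with any fixed smooth map.

If $G$ is tame and *flat* at $z=0$, meaning that it vanishes there to infinite order, then $e^{\pm iz^{-q}}G$ is also tame and flat. Indeed, $k$ derivatives of the exponential cost a factor $z^{-(q+1)k}$, and Taylor's formula recovers one power of $z$ for each further derivative of $G$.

We need a linear form of Borel's lemma. The frequency-dependent cutoff in its proof is familiar from the construction of almost analytic extensions.

**Lemma 3.2:** Suppose $G_0,G_1,\dots$ are linear in $\phi$, with $\|G_j\|_{C^k(Q)}\le C_{j,k}\|\phi\|_{M(j+k+1)}$. Then there is a tame function on $Q\times[0,1]$ whose Taylor series at $z=0$ is $\sum_jG_jz^j$.

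**Proof:** Take a Littlewood–Paley decomposition $\phi=\sum_{\nu\ge0}\phi_\nu$, so that

$$\|\phi_\nu\|_r\le C_r2^{\nu r}\|\phi_\nu\|_0,\qquad\|\phi_\nu\|_0\le C_r2^{-\nu r}\|\phi\|_r$$

Let $\chi\in C_c^\infty(\mathbf R)$ equal $1$ near $0$. For constants $A_j\ge1$, put

$$H=\sum_{j,\nu}z^j\chi(A_j2^{M\nu}z)\,G_j[\phi_\nu]$$

The $C^k$ norm of the $(j,\nu)$ term is at most

$$C'_{j,k}(A_j2^{M\nu})^{k-j}\,2^{M\nu(j+k+1)}\|\phi_\nu\|_0=C'_{j,k}A_j^{k-j}\,2^{M\nu(2k+1)}\|\phi_\nu\|_0$$

Choose $A_j\ge2^j\max_{k<j}C'_{j,k}$. Summing gives $\|H\|_{C^k}\le C_k\|\phi\|_{M(2k+1)+1}$. The coefficient of $z^j$ is $\sum_\nu G_j[\phi_\nu]=G_j[\phi]$. ∎

In the next two lemmas we use the notation of Theorem 2.2, and $G(c,u,v)$ is tame. The first is a form of the singular asymptotics lemma of [BrSe]. We prove it in order to have the estimates.

**Lemma 3.3:** Suppose $G$ vanishes at $v=0$ if $w_0=0$, and at $u=0$ if $w_1=\infty$. Then

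$$\int_{w_0}^{w_1}(\ln w)^m\,G(c(s),u,v)\,\frac{dw}w\in\mathcal A_{m+1}$$

with all phases zero. If $G$ is flat at $u=0$, the integral belongs to $\mathcal A_m$.

**Proof:** If $w_0=0$, the integral is $\int_0^1(\ln w_1+\ln v)^mG(c,0,v)\,dv/v$, which lies in $\mathcal A_m$. The case $w_1=\infty$ is symmetric. Otherwise put $\rho=w_0/w_1$. Expanding $(\ln w_1+\ln v)^m$, we see that it suffices to prove, for each $m$, that

$$K(c,\rho):=\int_\rho^1(\ln v)^m\,G(c,\rho/v,v)\,\frac{dv}v=\sum_{j=0}^{m+1}H_j(c,\rho)(\ln\rho)^j\tag{3.2}$$

where the $H_j$ are tame for $0\le\rho\le1$, and $H_{m+1}=0$ in the flat case.

Suppressing $c$, Taylor's formula in $u$ and $v$ gives

$$G=\sum_{a,b<N}g_{ab}u^av^b+\sum_{a<N}u^av^NA_a(v)+\sum_{b<N}u^Nv^bB_b(u)+u^Nv^ND(u,v)$$

The $C^k$ norms of $g_{ab},A_a,B_b,D$ are at most $C\|G\|_{C^{2N+k}}$. We insert the terms into $K$ one at a time.

A monomial $u^av^b$ gives a polynomial in $\rho$ and $\ln\rho$. Its degree in $\ln\rho$ is $m+1$ if $a=b$, and $m$ otherwise. A term of the second sum gives

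$$\rho^a\int_0^1v^{N-a}A_a(v)(\ln v)^m\frac{dv}v-\rho^N\int_0^1v^{N-a}A_a(\rho v)(\ln\rho v)^m\frac{dv}v$$

The third sum is treated in the same way after substituting $v=\rho/u$. The last term gives $\rho^N\int_\rho^1D(\rho/v,v)(\ln v)^m\,dv/v$. Applying $\rho\partial_\rho$ to this last integral replaces $D$ by $u\partial_uD$ and adds $-D(1,\rho)(\ln\rho)^m$. Altogether,

$$K=\sum_{a<N}\sum_{j\le m+1}k_{aj}(c)\rho^a(\ln\rho)^j+K_N$$

$$|\partial_c^\mu(\rho\partial_\rho)^rK_N|\le C\|G\|_{C^{2N+r+|\mu|}}\,\rho^N(1+|\ln\rho|)^{m+1}\tag{3.3}$$

By uniqueness of expansions, the $k_{aj}$ do not depend on $N$. Taking $N=a+1$ gives $\|k_{aj}\|_{C^k}\le C\|G\|_{C^{2a+2+k}}$.

For $j\ge1$, Lemma 3.2 provides a tame $H_j$ with Taylor series $\sum_ak_{aj}\rho^a$. Define $H_0$ by (3.2). Using (3.3) and Taylor's formula for the $H_j$ with $N=k+1$, we find that the derivatives of $H_0$ of order at most $k$ are bounded by $C_k\|\phi\|_{M'(k+1)}$ on $0<\rho\le1$, with $M'$ independent of $k$. Thus $H_0$ extends to a tame function. In the flat case all $g_{ab}$ vanish, and we take $H_{m+1}=0$. ∎

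**Lemma 3.4:** Suppose $w_0\ge1$. Let $\mathcal E=e^{\pm iw^q}$, or else let $\mathcal E$ be a regular function of the form $e^{-\theta(s)\mp w^q}$. Then

$$\int_{w_0}^{w_1}\mathcal E\,(\ln w)^m\,G(c(s),u,v)\,\frac{dw}w\in\mathcal A_m$$

In the second case all phases are zero.

**Proof:** Put $z=1/w$ and $L=\ln w$. Then $w\partial_w\mathcal E=\eta z^{-q}\mathcal E$ for a constant $\eta\ne0$. On functions of $(c,u,v,z,L)$, the operator $w\partial_w$ acts as $D-z\partial_z$, where $D=v\partial_v-u\partial_u+\partial_L$. Define

$$H_1=\eta^{-1}L^mG,\qquad H_{k+1}=-\eta^{-1}(D-qk)H_k$$

These are polynomials in $L$ of degree at most $m$. Applying Lemma 3.2 to their coefficients, we get such a polynomial $H$ with tame coefficients and Taylor series $\sum_{k\ge1}z^{qk}H_k$. By the recursion,

$$\mathcal R=L^mG-\eta z^{-q}H-(D-z\partial_z)H$$

has tame coefficients which are flat at $z=0$. Moreover,

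$$\mathcal EL^mG=w\partial_w(\mathcal EH)+\mathcal E\mathcal R$$

The first term integrates to boundary values, which lie in $\mathcal A_m$. If $w_1=\infty$, the value there is zero.

In both cases of the lemma, the coefficients of $\mathcal E\mathcal R$ are tame and flat at $z=0$. Substitute $z=u/w_0$ and append $1/w_0$ to $c$. The coefficients become tame functions of $(c,u,v)$, flat at $u=0$. Lemma 3.3 completes the proof. ∎

**Proof of Theorem 3.1:** For (a), take a single term (3.1). It is integrable on each fiber, since a subanalytic function of one variable has at most power growth or decay at each point. By cell decomposition we may assume that $X$ is a cylinder, that $\psi$ is $C^1$ in $x$, and that $\partial_x\psi$ vanishes either everywhere or nowhere. Apply Theorem 2.2, with $\tau=x$ in the first case and $\tau=\psi$ in the second.

On each piece the integral becomes a sum of terms

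$$e^{i\theta(s)}\ln a_1(s)\cdots\ln a_r(s)\int_{w_0}^{w_1}\mathcal E\,(\ln w)^j\,G(c,u,v)\,\frac{dw}w,\qquad r+j\le m$$

Here $\mathcal E$ is $1$ or $e^{\pm iw^q}$, and $G$ satisfies the hypothesis of Lemma 3.3 by Theorem 2.2(3). If $\mathcal E=1$, we use Lemma 3.3. If $w_1\le1$, then $\mathcal E$ is regular, and the same lemma applies. Otherwise $w_0\ge1$, and we use Lemma 3.4. This proves (a).

For (b), we first reduce to cylinders on whose fibers $F=F_1+iF_2$ varies by at most $2$. Decompose as in (a), with $\psi=F_1$. The pieces with $\tau=F_1$ and $w_0\ge1$ contribute to $\mathcal A_0$, by Lemma 3.4. On all other pieces $F_1$ varies by at most $1$ along fibers, and $F_1-\theta(s)$ is bounded for a subanalytic $\theta$. There we factor out $e^{i\theta}$ and regard $e^{i(F_1-\theta)}$ as part of the amplitude.

Decompose these pieces again, using $\tau=F_2$ where $\partial_xF_2\neq0$, and including $1/(1+F_2)$ among the bounded functions. Then $e^{-F_2}$ is regular. The second case of Lemma 3.4 disposes of the pieces with $w_0\ge1$. On what remains, $F_2$ also varies by at most $1$ along fibers. This completes the reduction.

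Write $F=\Lambda(s)f(c(s),x)$, where $\Lambda=1+\sum|\lambda_j|$ and the real and imaginary parts of $\lambda_j/\Lambda$ have been appended to $c$. The complex-valued function $f$ is analytic near the compact closure of the range of $(c(s),x)$. Near a point of that closure, expand

$$f(c,a+\xi)-f(c,a)=\sum_{k\ge1}g_k(c,a)\xi^k$$

We use a Noetherian argument from [DvdD]. The ideal generated by the germs $g_k$ is generated by some $g_1,\dots,g_N$. By Krull's intersection theorem, $\sum_{k>N}g_k\xi^{k-N-1}$ lies in the ideal they generate among convergent series in $(c,a,\xi)$. Hence, for $(c,a)$ in a small closed box and $|\xi|\le h_0$,

$$f(c,a+\xi)-f(c,a)=\sum_{k=1}^Ng_k(c,a)\,\xi^k\,U_k(c,a,\xi),\qquad U_k(c,a,0)=1$$

with $U_k$ analytic. Finitely many boxes and a single $h_0>0$ suffice. After cutting the fibers into a fixed number of equal parts and subdividing the base, we may assume that the fibers are $(a(s),a(s)+h(s))$, with $h\le h_0$ and $(c(s),a(s))$ in one box. For $0\le v\le1$ we then have

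$$F(s,a+hv)-F(s,a)=\sum_{k=1}^N\gamma_k(s)\,v^kU_k(c,a,hv),\qquad\gamma_k=\Lambda\, g_k(c,a)h^k\tag{3.4}$$

For each $(c,a,h)$, including $h=0$, the functions $v^kU_k(c,a,hv)$ vanish to different orders at $v=0$. So they are linearly independent in $C[0,1]$, and uniformly so by compactness. The left side of (3.4) is bounded by $2$. Therefore the subanalytic functions $\gamma_k$ are bounded. The integral over the fiber equals

$$e^{iF_1(s,a)}\,e^{-F_2(s,a)}\ h\int_0^1\exp\Big(i\sum_k\gamma_kv^kU_k(c,a,hv)\Big)\phi(c,a+hv)\,dv$$

The last integral is a tame function of the bounded variables $\gamma,c,a,h$, and $F_2(s,a)\ge0$. So this expression lies in $\mathcal A_0$.

In both (a) and (b), nonzero phases arose only from a nonzero real phase in the integrand. This completes the proof of Theorem 3.1, and with it that of Theorem 1.2. ∎

## 4. Proof of Theorem 1.3

Fix $\phi$ and a chart from section 3 with $d=l$, and write $I$ for $I\circ\sigma$. The function $r(y)=|\sigma(y)|$ is normal. If it is bounded, the chart plays no role for large $R$. So we assume

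$$r=y^{-b}U,\qquad|\det D\sigma|\,dy=y^aU_1\,\frac{dy}{y_1\cdots y_l}$$

with $b\in\mathbf N^l\setminus\{0\}$, $a\in\mathbf Z^l$, and positive units $U,U_1$. If $b_k=0$, then no component of $\sigma$ has a pole along $y_k=0$, and so $a_k\ge1$.

The representation (1.6) is not unique, because flat terms can be moved from one phase to another. We will choose a representation in which the leading terms cannot cancel. As in [CCMRS], cancellation is excluded by equidistribution.

By an *exponential series* we mean a finite sum of functions $e^{\mu T}\Gamma(e^{-\theta_1T},\dots,e^{-\theta_qT})$, where $\mu$ is real, $\theta_i>0$, and $\Gamma$ is a real convergent power series.

**Lemma 4.1:** Let $\psi=(\psi_j(T))$ be a vector of exponential series, and let $\Delta$ be a bounded interval. As $L\to\infty$, the image of Lebesgue measure on $\Delta$ under $\xi\mapsto(\xi,e^{i\psi(L+\xi)})$ converges weakly to $d\xi\otimes\varpi$. Here $\varpi$ is the probability measure on the torus determined, for integer vectors $\mathbf n$, by

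$$\int\zeta^{\mathbf n}\,d\varpi=\begin{cases}\lim_{T\to\infty}e^{i\mathbf n\cdot\psi(T)}&\text{if }\mathbf n\cdot\psi\text{ is bounded}\\0&\text{otherwise}\end{cases}$$

In particular, if $\psi_j-\psi_{j'}$ is unbounded whenever $j\neq j'$, then $\int|\sum C_j\zeta_j|^2d\varpi=\sum|C_j|^2$.

**Proof:** The series $\Psi=\mathbf n\cdot\psi$ either has a finite limit or has a leading term $Ce^{\mu T}$ with $\mu>0$. In the second case $|\Psi'|\to\infty$ and $\Psi''/(\Psi')^2\to0$. Integration by parts then gives $\int_\Delta g(\xi)e^{i\Psi(L+\xi)}d\xi\to0$ for smooth $g$. The lemma follows from the Stone–Weierstrass theorem. ∎

Let $\mathcal P$ be the space of polynomials in $\ln y$ with coefficients in $C^\infty([0,1]^l)$. For $S\subset\{1,\dots,l\}$, write $y=(y_S,y')$. For $Q\in\mathcal P$, let $[Q]_{S,\alpha,\kappa}(y')$ be the coefficient of $y_S^\alpha(\ln y_S)^\kappa$ in the expansion of $Q$ at $y_S=0$. It can be computed by expanding in one variable at a time, in any order, and so it depends only on the function $Q$.

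By Theorem 1.2(1), we can number the coordinates so that each $m_{jj'}$ is supported on an initial segment of $\{1,\dots,l\}$ and is positive there. For $1\le h\le l+1$, write $j\sim_hj'$ if $\psi_j-\psi_{j'}$ has poles only along faces $y_k=0$ with $k<h$. This is an equivalence relation, and inequivalent phases differ by a function with a pole along $y_h=0$. Choose nested sets of representatives $\mathcal J=\mathcal J_1\supset\dots\supset\mathcal J_{l+1}$.

**Lemma 4.2:** One can write

$$I=\sum_{h=1}^{l+1}\sum_{j\in\mathcal J_h}e^{i\psi_j}Q_{hj},\qquad Q_{hj}\in\mathcal P\tag{4.1}$$

so that the following hold.

(1) The coefficients of $Q_{hj}$ are flat at $y_k=0$ for every $k<h$.

(2) If $h\le l$, $h\notin S$ and $[Q_{hj}]_{S,\alpha,\kappa}\not\equiv0$, then this function has a nonzero expansion at $y_h=0$.

**Proof:** Suppose the sums with index less than $h$ have been constructed, leaving a remainder $\sum_{j\in\mathcal J_h}e^{i\psi_j}P_j$ whose coefficients are flat at $y_k=0$ for $k<h$. For $h=1$ this is (1.6). Obtain $Q_{hj}$ from $P_j$ by replacing each coefficient $G$ with the Borel sum

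$$\sum_{m\ge0}\chi(A_my_h)\,\frac{y_h^m}{m!}\,\partial_{y_h}^mG\big|_{y_h=0}$$

where $\chi$ is as in Lemma 3.2 and one rapidly increasing sequence $A_m$ is used for all the coefficients. Then (1) holds. So does (2), since $[Q_{hj}]_{S,\alpha,\kappa}$ is the Borel sum of its own expansion in $y_h$.

The coefficients of $P_j-Q_{hj}$ are flat at $y_k=0$ for all $k\le h$. They remain smooth and flat after multiplication by $e^{i(\psi_j-\psi_{j'})}$, where $j'\in\mathcal J_{h+1}$ and $j'\sim_{h+1}j$. This gives the next remainder. At the last step we take $Q_{l+1,j}=P_j$. ∎

Let $\nu_k$ be the least exponent of $y_k$ occurring in the expansion at $y_k=0$ of any $Q_{hj}$. If all these expansions vanish, call $k$ *flat*, and let $\nu_k$ be an integer which we may take as large as we like.

Call $(S,\kappa)$ *active* if some $[Q_{hj}]_{S,\nu_S,\kappa}$ is nonzero, and count $(\emptyset,0)$ as active. If $(S,\kappa)$ is active, so is its restriction to any subset of $S$. Call $S$ active if some $(S,\kappa)$ is, and let $d_S$ be the largest such $|\kappa|$. Then $d_S$ is at most the logarithmic degree in (1.6), and $\{k\}$ is active whenever $k$ is not flat.

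Let $T_k$ be the operator which keeps the terms of exponent at most $\nu_k$ in the expansion at $y_k=0$. These operators commute. Expanding $\prod_k(T_k+(1-T_k))$ and using Taylor's formula, we get for each $Q=Q_{hj}$

$$Q=y^\nu\sum_{(S,\kappa)\text{ active}}(\ln y_S)^\kappa\,g_{S,\kappa}(y'),\qquad|g_{S,\kappa}|\le C\prod_{k\notin S}y_k^{1/2}\tag{4.2}$$

The $g_{S,\kappa}$ are continuous on the closed cube. This will give our upper bounds, and the next lemma shows that they are attained.

**Lemma 4.3:** Let $S\ne\emptyset$ be active, let $h_0=\min S$, and put $y_k=e^{-T\theta_k}$ for $k\in S$. As $T\to\infty$,

$$I=y_S^{\nu_S}\,T^{d_S}\Big(\sum_{j\in\mathcal J_{h_0}}C_j(\theta,y')e^{i\psi_j(y)}+o(1)\Big)\tag{4.3}$$

uniformly for $(\theta,y')$ in compact subsets of $(0,\infty)^S\times(0,1]^{S^c}$. The $C_j$ are continuous, homogeneous in $\theta$, and not all identically zero. For fixed $(\theta,y')$, the phases in (4.3) are exponential series with unbounded differences.

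**Proof:** The terms of (4.1) with $h>h_0$ are flat at $y_{h_0}=0$, and so are negligible. By (4.2), each remaining $Q_{hj}$ may be replaced by $(\prod_{k\in S}T_k)Q_{hj}$, with error $O(y_S^{\nu_S}e^{-\epsilon T})$. If $j'\sim_{h_0}j$, then $\psi_{j'}-\psi_j$ is analytic across $y_S=0$. Hence (4.3) holds with $C_j=\sum_{|\kappa|=d_S}(-\theta)^\kappa c_{j\kappa}(y')$, where

$$c_{j\kappa}(y')=\sum_{h\le h_0}\ \sum_{j'\in\mathcal J_h,\ j'\sim_{h_0}j}e^{i(\psi_{j'}-\psi_j)(0,y')}\,[Q_{hj'}]_{S,\nu_S,\kappa}(y')\tag{4.4}$$

The differences of the phases in (4.3) have poles along $y_{h_0}=0$, so they are unbounded.

It remains to show that some $c_{j\kappa}$ is nonzero. Take $(S,\kappa)$ active with $|\kappa|=d_S$. Let $h$ be least such that some $[Q_{hj'}]_{S,\nu_S,\kappa}$ is nonzero, so that $h\le h_0$. Let $j\in\mathcal J_{h_0}$ represent this $j'$. If $h=h_0$, then (4.4) has exactly one nonzero term.

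If $h<h_0$, use Lemma 4.2(2) to fix the variables of $y'$ other than $y_h$ so that this bracket has a nonzero expansion in $y_h$. The terms of (4.4) with larger first index are flat at $y_h=0$. Keeping the dominant power and logarithm, we get, as $y_h\to0$,

$$c_{j\kappa}=y_h^m(\ln y_h)^{m'}\Big(\sum_{j''\in\mathcal J_h,\ j''\sim_{h_0}j}B_{j''}\,e^{i(\psi_{j''}-\psi_j)(0,y')}+o(1)\Big)$$

with constants $B_{j''}$ not all zero. The differences of these phases have poles at $y_h=0$. Lemma 4.1, with $y_h=e^{-T}$, shows that the sum does not tend to $0$. Thus $c_{j\kappa}\not\equiv0$. ∎

Since $I$ is bounded, Lemmas 4.1 and 4.3 show that $d_{\{k\}}=0$ whenever $\nu_k=0$. In that case $\ln y_k$ occurs in no factor $(\ln y_S)^\kappa$ of (4.2).

**Proof of Theorem 1.3:** Write $L=\ln R$ and $\Sigma_R=\{y:R<r(y)<2R\}$. If every $k$ with $b_k>0$ is flat, then (4.2) shows that the contribution of the chart is $O(R^{-N})$ for all $N$ and $p$. Otherwise put

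$$\beta=\min\Big\{\frac{\nu_k+a_k/p}{b_k}:\ b_k>0,\ k\text{ not flat}\Big\}\tag{4.5}$$

Let $K$ be the set of indices attaining this minimum, and put

$$\gamma=\max\Big\{d_S+\frac{|S|-1}{p}:\ \emptyset\ne S\subset K,\ S\text{ active}\Big\}\tag{4.6}$$

We will show that the chart contributes at the exact order $R^{-\beta}L^\gamma$. The exponents in (1.7) are then the least $\beta$ among the charts, and the greatest $\gamma$ among the charts attaining it. They have the stated form because $a$ and $b$ do not depend on $\phi$.

Let $\delta_k=\nu_k+a_k/p-\beta b_k$, so that $y^{\nu+a/p}$ is comparable to $R^{-\beta}y^\delta$ on $\Sigma_R$. Take $\nu_k$ large for flat $k$. Then $\delta_k=0$ for $k\in K$. For $k\notin K$ we have $\delta_k>0$, except that $\delta_k=0$ when $p=\infty$ and $b_k=\nu_k=0$. Note also that $|\ln y_k|\le CL$ on $\Sigma_R$ for $k\in K$.

**Case 1:** $p<\infty$. We claim that for every continuous $\omega\ge0$ on $[0,1]^l$, the quantity

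$$R^{p\beta}L^{-p\gamma}\int_{\Sigma_R}|I|^p\,\omega\,y^a\,\frac{dy}{y_1\cdots y_l}\tag{4.7}$$

has a finite limit, which is positive if $\omega>0$. Granting this, (2.2) shows that the constant $C_p$ in (1.7) exists. It is positive because each chart is injective, so that $N_p(R)^p$ is at least the integral over one chart with $\omega=U_1$.

By (4.2), for some $\epsilon>0$ we have on $\Sigma_R$

$$y^{a/p}|I|\le CR^{-\beta}\sum_{S\subset K\text{ active}}L^{d_S}\prod_{k\notin S}y_k^\epsilon\tag{4.8}$$

The term $S=\emptyset$ contributes $o(1)$ to (4.7), by dominated convergence.

For $S\ne\emptyset$, write $y_S=e^{-T\theta}$ with $\theta$ in the simplex $\sum_{k\in S}b_k\theta_k=1$. Then $\prod_{k\in S}dy_k/y_k=T^{|S|-1}dT\,d\theta$, where $d\theta$ is a multiple of Lebesgue measure on the simplex (a point mass if $|S|=1$). For fixed $(\theta,y')$, the condition $y\in\Sigma_R$ confines $T$ to an interval of bounded length in $(0,L+C)$. So the terms of (4.8) which do not attain the maximum in (4.6) also contribute $o(1)$.

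For each $S$ attaining the maximum, let $\Omega_S(\eta)$ be the part of $\Sigma_R$ where $\theta_k\ge\eta$ for $k\in S$ and $y_k\ge\eta$ for $k\notin S$. These sets are disjoint for large $R$. The measure $d\theta\prod_{k\notin S}y_k^{\epsilon p-1}dy_k$ is finite. Hence the contribution of the $S$ term of (4.8) from outside $\Omega_S(\eta)$ tends to $0$ with $\eta$, uniformly in large $R$. It therefore suffices to find the limit of (4.7) over each $\Omega_S(\eta)$.

There we put $T=L+\xi$ and use (4.3). As $R\to\infty$, the range of $\xi$ converges to an interval $\Delta(y')$ of length $\ln2$. Also $y_S^{p\nu_S+a_S}=R^{-p\beta}e^{-p\beta\xi}$. Apply Lemma 4.1 for each $(\theta,y')$, and then dominated convergence. The limit is

$$\iint\Big(\int_{\Delta(y')}e^{-p\beta\xi}d\xi\Big)\Big(\int\Big|\sum_jC_j(\theta,y')\zeta_j\Big|^pd\varpi_{\theta,y'}\Big)\,\omega(0,y')\,d\theta\prod_{k\notin S}y_k^{a_k-1}dy_k$$

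taken over $\theta_k\geq\eta$ and $y_k\ge\eta$. By the last assertion of Lemma 4.1, the second factor is positive wherever some $C_j\ne0$. By Lemma 4.3, this happens on a nonempty open set. So the limit is positive when $\omega>0$ and $\eta$ is small. This proves the claim.

**Case 2:** $p=\infty$. For $r>2$ put $\vartheta=(-\ln y_k/\ln r)_{k\in K}$, a bounded vector. In (4.2), a factor $\ln y_k$ with $k\notin K$ occurs only when $\delta_k>0$, and the total degree in the $\ln y_k$ with $k\in K$ is at most $\gamma$. Therefore, as $r\to\infty$,

$$r^\beta(\ln r)^{-\gamma}|I(y)|=\Phi(y,\vartheta,e^{i\psi(y)})+o(1)\tag{4.9}$$

where $\psi=(\psi_j)_{j\in\mathcal J}$ and $\Phi$ is continuous on a compact set. Let $C^*$ be the upper limit of (4.9). It is finite. It is positive by Lemmas 4.1 and 4.3, applied to a set $S$ attaining the maximum in (4.6).

We will show that for each $\epsilon>0$ and all large $L$, some point with $L<\ln r<L+\epsilon$ makes (4.9) exceed $C^*-\epsilon$. Since $\beta\ge0$, this gives

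$$\sup_{\Sigma_R}|I|=(C^*+o(1))R^{-\beta}L^\gamma$$

Taking the maximum over the charts will then finish the proof.

Choose a sequence with $r\to\infty$ along which $(y,\vartheta,e^{i\psi})$ tends to a point $(y^*,\vartheta^*,\zeta^*)$ where $\Phi=C^*$. If $\psi$ is unbounded along it, pass to a subsequence on which $|\psi|\to\infty$ and $\psi/|\psi|\to\mathbf e_1$. Project orthogonally to $\mathbf e_1$, and repeat. We obtain a subsequence and orthonormal vectors $\mathbf e_1,\dots,\mathbf e_q$, $q\ge0$, spanning a space $V$, such that with $\tau_i=\mathbf e_i\cdot\psi$,

$$y\to y^*,\qquad\frac1r\to0,\qquad\frac1{\tau_i}\to0,\qquad\frac{\tau_{i+1}}{\tau_i}\to0,\qquad\operatorname{proj}_{V^\perp}\psi\to\psi^*\tag{4.10}$$

for some vector $\psi^*$.

All the quantities in (4.10) are subanalytic in $y$. So is the condition that $\vartheta$ lie in a given small open box about $\vartheta^*$ with rational vertices. The curve selection lemma therefore gives an analytic arc along which (4.10) holds and $\vartheta$ stays in that box. Parametrize the arc by $T=\ln r$. Then the $\psi_j$ are exponential series.

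Let $\mathbf n$ be an integer vector. If $\mathbf n\not\perp V$, then $\mathbf n\cdot\psi$ is unbounded on the arc, by (4.10). If $\mathbf n\perp V$, then $\mathbf n\cdot\psi\to\mathbf n\cdot\psi^*$ both on the arc and on the sequence, so $e^{i\mathbf n\cdot\psi}\to(\zeta^*)^{\mathbf n}$. Thus the measure $\varpi$ of Lemma 4.1 is the Haar measure of the closure of $e^{iV}$, translated by $\zeta^*$. Its support contains $\zeta^*$.

Hence, for all large $L$, the arc has points with $L<T<L+\epsilon$ at which $e^{i\psi}$ is as close to $\zeta^*$ as we wish. If the box was chosen small enough, the continuity of $\Phi$ gives the required inequality at these points. This completes the proof of Theorem 1.3. ∎
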